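\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\QV}{Q^{e-f}_e(V)}
\newcommand{\HV}{H^{e-f}_e(V)_{\mathrm{nd}}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

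\begin{document}

\title[Secant loci of arbitrary defect]{Secant loci of arbitrary defect on scrolls over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hitching proved that the secant locus $Q^{e-1}_e(V)$ of a general linear system $V$ on a general scroll over any curve is empty or of the expected dimension. We treat the loci $\QV$ for all $f$, over curves of positive genus. We give a sharp upper bound for their dimension, valid also for the corresponding loci in the Hilbert scheme. This yields four inequalities which describe when the expected dimension theorem holds on every curve and for every number of points. In this range, for genus at least three, we show that $\QV$ is nonempty exactly when its expected dimension is nonnegative, with one explicit family of exceptions.

The nonemptiness comes from an existence theorem for arbitrary nonspecial scrolls. We also decide the expected dimension question for $f=2$ on each individual curve, in terms of the gonality. For secant spaces of large codimension in rank at least three, we determine nonemptiness and dimension on each curve.
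\end{abstract}

\maketitle

\section{Introduction}

This article concerns the existence and the dimension of families of secant spaces of arbitrary defect to scrolls over curves.

Let $C$ be a smooth complex projective curve of genus $g\ge1$. For a linear series $\ell$ of dimension $n$ on $C$, the divisors of degree $e$ imposing at most $e-f$ conditions on $\ell$ form a determinantal locus $V^{e-f}_e(\ell)$ of expected codimension $f(n+1-e+f)$. Its class is computed in \cite[Chap.\ VIII]{ACGH}, and existence results can be found there and in \cite{CM}. When $C$ is general and $\ell$ is allowed to vary, Farkas \cite{Far} showed that the resulting variety has the expected dimension, and Cela and Lian \cite{CL} have recently settled the corresponding existence question.

Hitching \cite{Hit} extended these loci to scrolls. Let $E$ be a vector bundle of rank $r\ge2$ and $M$ a line bundle over $C$, and put $W:=E^*\otimes M$. A subspace $V\subseteq H^0(W)$ of dimension $n+1$ defines a map $\PP E\dashrightarrow\PP^n$. Writing $\Quot^e(W)$ for the scheme of subsheaves of colength $e$ in $W$, one sets
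\[ \QV \ := \ \{F\in\Quot^e(W):\dim(V\cap H^0(F))\ge n+1-e+f\}. \]
There is a parallel locus $\HV$ in $\Hilb^e(\PP E)$, recalled in \S\ref{universal}. For an application to coherent systems, see \cite{CH}.

Throughout, we assume $H^1(W)=0$, as holds for a general $W$ with $\chi(W)\ge0$, and we write
\[ k:=n+1-e+f,\qquad c:=h^0(W)-\dim V,\qquad \rho:=re-kf . \]
Thus $k$ is the codimension of the secant spaces in $\PP^n$, and $\rho$ is the expected dimension of both loci. We always suppose that $k\ge1$ and $1\le f\le e$.

By \cite[Theorems 8.1 and 8.2]{Hit}, if $f=1$ and $(W,V)$ is general, then on any curve $\QV$ is empty or of dimension $\rho$. The case $f\ge2$ and the dimension of $\HV$ are left open there. Nonemptiness is treated for $\rho\ge(r-1)e$ in \cite[Proposition 4.5]{Hit}, and in some further cases with $f=1$ in \cite[\S 8.2]{Hit}.

Our main result is Theorem \ref{main}. Consider the inequalities
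\begin{align}
(f-1)(k-r+1) \ &\le \ c+(r-1)g, \label{I1}\\
(k-1)(f-c-r+1) \ &\le \ (r-1)g, \label{I2}\\
(f-1)(k-2r+1) \ &\le \ c, \label{I3}\\
k+f-2r-1 \ &\le \ c. \label{I4}
\end{align}
\emph{If these hold, or if $\min\{k,f\}=1$, then on every curve and for general $(W,V)$ both secant loci are empty or of dimension $\rho$. For $g\ge3$ they are then nonempty exactly when $\rho\ge0$, except that for $(f,c)=(1,0)$ the condition is $\rho\ge\max\{0,e-g\}$. For all other values of $(g,r,k,f,c)$, the dimension exceeds $\rho$ on every hyperelliptic curve once $e$ is large.}

The paper is arranged as follows. In \S\ref{spaces} we compare secant loci with Brill--Noether loci in the stack of all vector bundles. In \S\ref{BN} we bound the latter, and deduce a sharp bound on $\dim\QV$ for all values of the parameters (Corollary \ref{bound}). Theorems of Martens type for stable bundles are given in \cite{ABH}. Here unstable bundles must be included, and they are the source of (\ref{I1}) and (\ref{I2}).

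In \S\ref{existence} we prove that $\rho\ge0$ implies nonemptiness, with no generality assumption on $C$, $W$ or $V$, whenever
\[ g \ \ge \ \left(\left\lceil\frac kr\right\rceil+1\right)\left\lceil\frac{f-c}r\right\rceil . \]
This is no restriction if $c\ge f$. In \S\ref{special} we fix the curve, and obtain exact answers for every $e$. For $f=2$ we determine precisely when the expected dimension is exceeded. For $f\ge2$, $r\ge3$ and $k$ beyond an explicit bound, we compute $\dim\QV$ for general $(W,V)$, and show that
\[ \QV\ne\emptyset \quad\hbox{if and only if}\quad r(e-d_{f-1})\ \ge\ h^0(W)+1-g, \]
where $d_{f-1}$ is the least degree of a line bundle on $C$ with $f$ independent sections. In \S\ref{general} we prove the main theorem, and show that $Q^{e-1}_e(V)$ is normal. In particular, the points enumerated in \cite[\S 8.3]{Hit} all have multiplicity one for general $(W,V)$.

\subsection*{Remaining questions}
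For $f\ge3$ and small $e$, the expected dimension may be attained even if one of (\ref{I1})--(\ref{I4}) fails; we decide this only in the cases of Theorem \ref{exact} (b). The genus bound in the existence theorem is not claimed to be optimal. However, Example \ref{genustwo} shows that the summand $1$ cannot simply be omitted, and that the hypothesis $g\ge3$ in the main theorem is needed.

\section{Parameter spaces and first properties}\label{spaces}

In this section we set up the dimension counts used later. We write $\wh G:=K_C\otimes G^*$, and
\[ h \ := \ f-c, \]
so that $\chi(F)=k-h$ for $F\in\Quot^e(W)$. Recall that $\Quot^e(W)$ is smooth, projective and irreducible of dimension $re$. We call any double cover of $\PP^1$ hyperelliptic, allowing $g=1$.

\subsection{Stacks of bundles}

The stack $\cB_{m,\chi}$ of bundles of rank $m\ge1$ and Euler characteristic $\chi$ over $C$ is smooth and irreducible of dimension $m^2(g-1)$, and is dense in the corresponding stack of coherent sheaves; see \cite{Hof}. By a \textsl{stratum} we mean a locally closed locus in $\cB_{m,\chi}$ defined by fixing $h^0$.

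\begin{lemma}\label{pairs}
Fix a bundle $S$ of rank $s\le m$. The stack of sheaf injections $S\to G$ with $G\in\cB_{m,\chi}$ is empty or smooth of dimension $m^2(g-1)+s\chi-m\deg S$. If $s<m$, it is irreducible and a general injection has locally free cokernel.
\end{lemma}

\begin{proof}
The deformations of $S\to G$ are governed by the complex $\End G\to S^*\otimes G$. This map is generically surjective, hence surjective on $H^1$. Thus the stack is smooth of dimension $\chi(S^*\otimes G)-\chi(\End G)$. It is open in the stack of extensions of a variable coherent sheaf of rank $m-s$ by $S$. The latter is a vector bundle stack over the stack of such sheaves, and the last statement follows.
\end{proof}

For $p,q\ge0$, let $b(p,q)$ be the codimension in $\cB_{r,p-q}$ of the locus where $h^0\ge p$; equivalently, $h^1\ge q$. This locus is determinantal, and since $r\ge2$ it contains a direct sum of line bundles. Hence $b(p,q)\le pq$. By Serre duality, $b(p,q)=b(q,p)$.

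If $h^1(G)>0$, then a general bundle containing $G$ with colength one has the same sections as $G$. If $h^0(G)>0$, then a general subsheaf of colength one has one section fewer. Combining these two operations, we see that the stratum $h^0=p$ is dense in the locus $h^0\ge p$.

\begin{lemma}\label{linesub}
Let $p,q\ge1$, and let $Y\subseteq\Pic^\delta(C)$ be an irreducible closed subset whose general member has $h^0=q$. The bundles $G\in\cB_{r,q-p}$ containing a member of $Y$ as a subsheaf form an irreducible constructible locus of codimension
\[ p-q+1+r\delta-\dim Y . \]
\end{lemma}

\begin{proof}
Apply Lemma \ref{pairs} with $S=A$ varying in $Y$. As $A$ has one-dimensional automorphism group, the pairs $A\subset G$ form an irreducible stack of dimension
\[ \dim Y-1+r^2(g-1)+q-p-r\delta . \]
Some pair has $h^0(G)=q$: start from $A\oplus G'$, where $G'$ is a sum of very negative line bundles, and enlarge it by general elementary transformations. Thus for a general pair, $A$ is saturated and $H^0(A)=H^0(G)$. Then $G$ determines the subsheaf $A$.
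\end{proof}

\subsection{The universal secant locus}\label{universal}

Let $\cT$ be the stack of pairs $(W,V)$ with the given invariants and $H^1(W)=0$. It is a Grassmann bundle over an open substack of $\cB_{r,n+1+c}$, and ``general'' refers to a dense open substack of $\cT$. Let $\cU\to\cT$ be the relative Quot scheme, parametrising triples $(W,V,F)$, and let $\cQ\subseteq\cU$ be the universal secant locus. Define
\[ \Phi\colon\cU\ \to\ \cB_{r,k-h},\qquad (W,V,F)\mapsto F . \]
For given $F$, the bundles $W$ are parametrised by an open subset of $\Quot^e(F^*)$. Therefore $\Phi$ is smooth, and its nonempty fibres are irreducible.

Suppose $h^1(F)=j$, so that $h^0(F)=k+j-h$. Then $(W,V,F)\in\cQ$ if and only if
\begin{equation}\label{schubert}
H^0(F)\ \to\ H^0(W)/V \quad\hbox{has rank at most } j-h .
\end{equation}
This is impossible for $j<h$ and automatic for $j\ge f$. For $h\le j\le f$, it is a Schubert condition of codimension $k(f-j)$ on $V$. We therefore set
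\begin{equation}\label{bstar}
b^* \ := \ \min\{k(f-j)+b(k+j-h,j) \ : \ \max\{0,h\}\le j\le f\}.
\end{equation}

Let $\pi\colon\PP E\to C$ be the projection. A subscheme $Z\subset\PP E$ of length $e$ is called \textsl{$\pi$-nondefective} if $W\to\pi_*\cO_Z(1)\otimes M$ is surjective. Taking kernels gives a morphism $\alpha$ from the variety of smoothable $\pi$-nondefective subschemes, which is irreducible of dimension $re$, to $\Quot^e(W)$. By \cite[Propositions 2.9 and 2.12]{Hit}, the map $\alpha$ is surjective and $\HV=\alpha^{-1}(\QV)$. In particular, one locus is empty if and only if the other is. Both are determinantal, so all their components have dimension at least $\rho$.

\begin{proposition}\label{transfer}
For general $(W,V)$, the loci $\QV$ and $\HV$ have dimension at most $re-b^*$, and are empty if this number is negative. They are nonempty of dimension $re-b^*$ if
\begin{equation}\label{large}
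n \ \ge \ r(kc+k+c+2g).
\end{equation}
\end{proposition}

\begin{proof}
The \textsl{type} $\tau$ of a torsion sheaf is the collection of partitions given by its elementary divisors at the points of its support. The locus $\Quot_\tau\subseteq\Quot^e(W)$ where $W/F$ has type $\tau$ has a dimension $n_\tau$ depending only on $r$ and $\tau$. Now $F^*/W^*$ has the same type as $W/F$. Choosing $F$, then $W$, then $V$, we see that the part of $\cQ$ of type $\tau$ has dimension at most $\dim\cT+n_\tau-b^*$. Hence, for general $(W,V)$,
\[ \dim\left(\QV\cap\Quot_\tau\right)\ \le\ n_\tau-b^* , \]
the intersection being empty if the right side is negative. The fibre $\alpha^{-1}(F)$ depends only on the completion of $F\subset W$ along the support of $W/F$, as smoothability is a formal local condition. So its dimension $m_\tau$ depends only on $\tau$, and $n_\tau+m_\tau\le re$. This gives the upper bound for both loci.

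Assume (\ref{large}). Choose $j$, and a component $\cX$ of the stratum $h^1=j$ in $\cB_{r,k-h}$, attaining the minimum (\ref{bstar}). Then $\cQ\cap\Phi^{-1}(\cX)$, if nonempty, has pure codimension $b^*$ in $\cU$. It suffices to show that it meets the fibre over every $(W,V)$ with $W$ semistable.

Fix $F\in\cX$, a subspace $U\subseteq H^0(F)$ of dimension $k$, and a reduced divisor $D$ of degree $kc+1$. As $h^0(F)\le k+c$, all subbundles of $F$ have slope at most $g-1+k+c$. By (\ref{large}) and semistability, $\Hom(W,F\otimes K_C(D))=0$. Thus
\[ \Hom(F,W)\ \to\ \bigoplus_{x\in D}\Hom(F|_x,W|_x) \]
is surjective, and so the noninjective maps $F\to W$ form a set of codimension at least $kc+1$. The maps sending $U$ into $V$ form a subspace of codimension at most $kc$. One of them is therefore injective, as required.
\end{proof}

\section{Codimension of Brill--Noether loci}\label{BN}

We now find the least value of $b(p,q)$ among curves of genus $g$. For a bundle $G$ of any rank, let $\cd(G)$ be the codimension at $G$ of the stratum containing $G$. Then $\cd(G)=\cd(\wh G)$, and $\cd(G)$ is at least the rank of the Petri map
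\[ H^0(G)\otimes H^0(\wh G)\ \to\ H^0(G\otimes\wh G). \]

\subsection{Subsheaves generated by sections}

Classifying bundles by the subsheaf which their sections generate is a standard device in higher rank Brill--Noether theory. For estimates like the following one, compare \cite{Re}.

\begin{lemma}\label{hopf}
Let $T$ be a bundle of rank $a$ with $h^0(T)=a+u$. If $T$ and $\wh T$ are generically generated, then $\deg T\ge2u$ and $\cd(T)\ge a\,h^1(T)+au$.
\end{lemma}

\begin{proof}
The Harder--Narasimhan factors of $T$ have slopes in $[0,2g-2]$. By Clifford's theorem \cite[Theorem 2.1]{BGN}, each satisfies $h^0\le\frac12\deg+\mathrm{rk}$. Summing gives $\deg T\ge2u$.

Choose a point where $T$ and $\wh T$ are generated, a local parameter $z$, and local frames $(\epsilon_i)$ and $(\epsilon'_j)$ of the two bundles. Order monomials first by the power of $z$, and then lexicographically by the indices. The initial monomials of sections of $T$ are the $z^l\epsilon_i$ with $l\in I_i$, for certain nonempty sets $I_i$ with $\sum|I_i|=h^0(T)$. Define sets $J_j$ similarly for $\wh T$. Initial monomials multiply under the Petri map, so its rank is at least
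\[ \sum_{i,j}|I_i+J_j|\ \ge\ \sum_{i,j}(|I_i|+|J_j|-1)\ =\ a\left(h^0(T)+h^1(T)-a\right). \qedhere \]
\end{proof}

\begin{lemma}\label{reduce}
Let $G$ be a general point of a component of a stratum in $\cB_{m,\chi}$. Suppose that $H^0(G)$ generates a subsheaf $S$ of rank $s\ge1$. Then
\[ \cd(G)\ \ge\ s\,h^1(G)+(m-s)\deg S+\left(\cd(S)-s\,h^1(S)\right). \]
\end{lemma}

\begin{proof}
By generic flatness, $G\mapsto S$ defines a morphism from a dense open part of the reduced component to a stratum in rank $s$. Lemma \ref{pairs} bounds its fibres, and gives
\[ \cd(G)\ \ge\ \cd(S)-s^2(g-1)-s\chi(G)+m\deg S . \]
Now use $\deg S-s(g-1)=\chi(S)$ and $h^0(S)=h^0(G)$.
\end{proof}

\begin{lemma}\label{generated}
Let $S$ be generically generated of rank $s\ge1$, with $h^0(S)=q$ and $h^1(S)=i$. There is an integer $a$ with $0\le a\le s$ and $a\le i\le ag$ such that
\[ \cd(S)\ \ge\ aq+(2s-a)(i-a), \]
and such that $\deg S\ge2(q-s)$ if $a=s$.
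\end{lemma}

\begin{proof}
If $i=0$, take $a=0$. Otherwise, replace $S$ by a general point of a largest component of its stratum through $S$. This preserves $\cd(S)$ and generic generation. Let $T\subseteq\wh S$ be the subsheaf generated by $H^0(\wh S)$, and let $a$ be its rank. The map $S\to\wh T$ is generically surjective, so $\wh T$ is generically generated. In particular $T$ embeds in $K_C^{\oplus a}$, whence $a\le i\le ag$. Lemma \ref{reduce} for $\wh S$ and Lemma \ref{hopf} for $T$ give
\[ \cd(S)\ \ge\ aq+2(s-a)(i-a)+a(i-a). \]
If $a=s$, then Lemma \ref{hopf} applies to $S$ itself.
\end{proof}

\subsection{The sharp bound}

\begin{definition}\label{beta}
Set $\beta(p,0)=0$. For $p,q\ge1$, let $\beta(p,q)$ be the least of the following numbers:
\begin{enumerate}
\item[(i)] $pq$;
\item[(ii)] $p+(r-1)(q+g-1)$;
\item[(iii)] $q+(r-1)(p+g-1)$;
\item[(iv)] $sp+aq-as$, for integers $a,s$ with $a+s=2r$, $1\le a\le p$ and $1\le s\le q$.
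\end{enumerate}
Define $\beta^*$ by (\ref{bstar}), with $\beta$ in place of $b$.
\end{definition}

Note that $sp+aq-as=pq-(p-a)(q-s)$. Hence for positive $a,s$ with $a+s=2r$,
\begin{equation}\label{either}
sp+aq-as\ \ge\ \beta(p,q)\quad\hbox{as soon as $a\le p$ or $s\le q$.}
\end{equation}

\begin{proposition}\label{martens}
Let $p,q\ge1$. On any curve, $b(p,q)$ is at least $\beta(p,q)$, and is at most each of the numbers {\rm(i)--(iii)}. If $C$ is hyperelliptic, then $b(p,q)=\beta(p,q)$.
\end{proposition}

\begin{proof}
For the lower bound, by symmetry we may assume $p\ge q$. Let $G$ be a general point of a component of the stratum $h^0=q$, $h^1=p$. Let $S$ be the subsheaf generated by $H^0(G)$, of rank $s$, and put $t:=q-s$ and $x:=r-s$. If $x=0$, then $\cd(G)\ge\beta(p,q)$ by Lemma \ref{generated} for $G$ and (\ref{either}).

Suppose $x\ge1$. Apply Lemma \ref{generated} to $S$, and put $y:=s-a$ and $u:=h^1(S)-a$. Then $0\le u\le a(g-1)$ and $\cd(S)-s\,h^1(S)\ge at+yu$. By Lemma \ref{reduce},
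\[ \cd(G)\ \ge\ sp+x\deg S+at+yu . \]
If $y=0$ then $\deg S\ge2t$, so $\cd(G)\ge sp+(2r-s)(q-s)$, and (\ref{either}) applies. If $y\ge1$, we substitute $\deg S=t+yg+(a(g-1)-u)$, and obtain
\[ \cd(G)\ \ge\ \Delta\ :=\ sp+(r-y)t+xyg+a(g-1). \]
When $p\le r$ we have $t\le x$, so that
\[ \Delta-pq\ =\ (r-p)t+y(xg-t)+a(g-1)\ \ge\ 0 . \]
When $p\ge r$, the difference between $\Delta$ and (ii) is
\[ a(p-r)+(y-1)(p-q)+(x-1)(y-1)(g-1)\ \ge\ 0 . \]
This proves that $b(p,q)\ge\beta(p,q)$.

The upper bound (i) was noted above. Lemma \ref{linesub} with $Y=\Pic^{g+q-1}(C)$ gives (ii), and (iii) follows by symmetry.

For (iv) we use splitting loci, as is done for line bundles in \cite{Lar}. Let $\phi\colon C\to\PP^1$ be a double cover. Let $N_1$ and $N_2$ be the balanced bundles over $\PP^1$ of ranks $a$ and $s$ and degrees $p-a$ and $q-s$ respectively, and set $N:=N_1\oplus N_2^*(-2)$. Then $h^0(N)=p$ and $h^1(N)=q$. The closure of $N$ in the smooth stack of bundles of rank $2r$ over $\PP^1$ has codimension
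\[ h^1(\End N)\ =\ h^0(N_1\otimes N_2)\ =\ sp+aq-as . \]
It consists of the bundles whose Harder--Narasimhan polygon lies on or above that of $N$. Thus it contains $\phi_*F$ for any $F\in\cB_{r,p-q}$ having a line bundle summand of large enough degree. Its preimage under $F\mapsto\phi_*F$ is therefore nonempty, of codimension at most $sp+aq-as$, and contained in the locus $h^0\ge p$.
\end{proof}

Together with Proposition \ref{transfer}, this gives the following.

\begin{corollary}\label{bound}
On any curve, for general $(W,V)$ the loci $\QV$ and $\HV$ have dimension at most $re-\beta^*$, and are empty if this is negative. If $C$ is hyperelliptic and {\rm(\ref{large})} holds, both are nonempty of dimension $re-\beta^*$.
\end{corollary}

\section{Nonemptiness of secant loci}\label{existence}

In this section we construct a scroll over a nodal curve with a secant space which survives in every deformation. Attaching curves at several points in order to raise the speciality is a method going back to Sernesi \cite{Ser}; it is applied to secants of curves in \cite{CL}. We will attach elliptic curves, because they carry semistable bundles of all slopes.

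\subsection{Transverse secants}

Let $X$ be a connected nodal curve, $W$ a bundle of rank $r$ over $X$ with $H^1(W)=0$, and $V\subseteq H^0(W)$ a subspace of dimension $n+1$. Let $F$ be the kernel of a surjection $W\to\bigoplus_{i=1}^e\C_{p_i}$, where the $p_i$ are distinct smooth points. Set $U:=V\cap H^0(F)$, and let $\Lambda\subseteq\C^e$ be the annihilator of the image of $V$.

\begin{definition}
We call $F$ a \textsl{transverse secant} if $\dim\Lambda=f$ and the map
\begin{equation}\label{transverse}
U\otimes\Lambda\ \to\ \bigoplus_{i=1}^eF|_{p_i},\qquad u\otimes\lambda\ \mapsto\ (\lambda_i\,u(p_i))_i
\end{equation}
is injective.
\end{definition}

\begin{lemma}\label{smoothing}
Suppose that a transverse secant exists with $X$ of arithmetic genus at most $g$ and $V$ of codimension at most $c$. Then $\QV$ is nonempty for every smooth curve of genus $g$ and every $(W,V)\in\cT$.
\end{lemma}

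\begin{proof}
We can raise the codimension of $V$ by enlarging $W$ at a smooth point other than the $p_i$. We can raise the genus by attaching an elliptic curve at such a point $x$, and extending $W$ by $\cO(y)^{\oplus r}$ with $y\ne x$. As $\cO(y-x)$ has no cohomology, the latter operation does not change the cohomology of $W$. Neither affects (\ref{transverse}), so we may assume that the genus is $g$ and the codimension is $c$.

The stack of triples $(X,W,V)$ is smooth over the stack of nodal curves, so the triples with $X$ smooth are dense in it. The relative Quot scheme is smooth over this stack at $F$. Near $F$, the secant locus is defined by $kf$ equations. Their differential along the fibre is the natural map $\Hom(F,W/F)\to\Hom(U,\Lambda^*)$, as in \cite[Proposition 5.2]{Hit}. This is the transpose of (\ref{transverse}), so it is surjective. Hence the secant locus is smooth over the stack of triples at $F$, and its image contains a nonempty open set of triples with $X$ smooth. The triples with $X$ smooth form an irreducible stack, on which nonemptiness of $\QV$ is a closed condition by properness.
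\end{proof}

\subsection{Bundles over an elliptic curve}

Let $Y$ be an elliptic curve. Recall from \cite{Ati} that $Y$ carries semistable bundles of every rank and degree. Those of positive slope have $H^1=0$, and those of slope greater than one are globally generated. Suppose $k>r$, and put $m:=\lceil k/r\rceil$.

\begin{lemma}\label{embed}
There is a semistable bundle $A$ of rank $r$ and degree $k$ over $Y$ which is a subsheaf of a sum $L_1\oplus\cdots\oplus L_r$ of line bundles of degree $m$.
\end{lemma}

\begin{proof}
If $k=rm$, take such a sum. Otherwise, let $A$ be any semistable bundle of this rank and degree, and let $A'$ be the common kernel of all maps from $A$ to line bundles of degree $m$. Then $A/A'$ embeds in a sum of such line bundles, so $\Hom(L,A/A')=0$ for general $L\in\Pic^m(Y)$. By duality $\mathrm{Ext}^1(A/A',L)=0$, so every map $A'\to L$ extends to $A$, and hence is zero. But a nonzero $A'$ would have slope less than $m$, and would admit a nonzero map to $L$. Thus $A'=0$, and we may choose $r$ maps $A\to L_i$ which are generically independent.
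\end{proof}

\begin{lemma}\label{interpolate}
Let $A$ be as above, let $\Lambda$ be a vector space of dimension $f'\ge1$, and suppose $re'\ge kf'$. For general $p_1,\ldots,p_{e'}\in Y$ and general $\lambda_1,\ldots,\lambda_{e'}\in\Lambda^*$, the map
\[ H^0(A)\otimes\Lambda\ \to\ \bigoplus_{i=1}^{e'}A|_{p_i},\qquad u\otimes\eta\ \mapsto\ (\lambda_i(\eta)\,u(p_i))_i \]
is injective.
\end{lemma}

\begin{proof}
The kernel is $H^0(A\otimes T^*)$, where $T^*$ is a general point of the irreducible variety $\Quot^{e'}(\Lambda\otimes\cO_Y)$. By semicontinuity, it is enough to find one point where this space vanishes. Let $T$ be semistable of rank $f'$ and degree $e'$. Its slope is at least that of $A$. After twisting $T$ by a general line bundle of degree zero, we have $\Hom(T,A)=0$, since in the case of equal slopes there is then no common Jordan--H\"older factor. As $T$ is globally generated, $T^*$ embeds in $\Lambda\otimes\cO_Y$.
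\end{proof}

\subsection{The existence theorem}

\begin{theorem}\label{exist}
Let $C$ be any curve of genus $g\ge1$, let $W$ be any bundle with $H^1(W)=0$, and let $V\subseteq H^0(W)$ be any subspace of dimension $n+1$. Suppose $\rho\ge0$. Then $\QV$ and $\HV$ are nonempty in each of the following cases:
\begin{enumerate}
\item[(a)] $k<r$;
\item[(b)] $k=r$ and $f-c\le rg$;
\item[(c)] $k>r$ and $(\lceil k/r\rceil+1)\lceil(f-c)/r\rceil\le g$.
\end{enumerate}
\end{theorem}

\begin{proof}
In cases (a) and (b), consider the quotient of $W$ by the subsheaf generated by $k$ independent elements of $V$. It either has positive rank, or has length $\deg W=e+rg-h\ge e$. So it has a quotient of length $e$, which defines a point of $\QV$.

In case (c), we construct a transverse secant and apply Lemma \ref{smoothing}. Fix $A\subseteq\bigoplus L_i$ as in Lemma \ref{embed}, and set $U:=H^0(A)$, of dimension $k$.

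Suppose first that $h\le0$. Lemma \ref{interpolate} gives points $p_i\in Y$ and a subspace $\Lambda\subset\C^e$ of dimension $f$ such that (\ref{transverse}) is injective for $F=A$. Choose a bundle $W\supset A$ with $W/A=\bigoplus\C_{p_i}$, and let $V$ be the preimage of $\Lambda^\perp$ under the surjection $H^0(W)\to\C^e$. This gives a transverse secant of genus one and codimension $f\le c$.

Now suppose $h\ge1$, and put $l:=\lceil h/r\rceil$.

\emph{The curve.} Choose general reduced divisors $\Gamma_1,\ldots,\Gamma_l$ of degree $m+1$ on $Y$. Let $X_0=\PP^1$, and let $X_1,\ldots,X_l$ be copies of $Y$. Glue $m+1$ points of $X_0$ to $\Gamma_1\subset X_1$. For $j\ge2$, glue $X_j$ to $X_1$ by the identity along $\Gamma_j$. The resulting nodal curve $X$ has genus $(m+1)l\le g$. On $X$, we form $\wh G$ using the dualising sheaf.

\emph{The bundle $F$.} Extend each $L_i$ to $X$ as follows. Take $L_i$ on every elliptic component, glued by the identity, and take $\cO(m-1)$ on $X_0$. Restriction to $\Gamma_1$ identifies each of $H^0(L_i)$ and $H^0(\cO(m-1))$ with a hyperplane in $\C^{m+1}$. No nonzero section vanishes at $m$ points of $\Gamma_1$, so the equations of these hyperplanes have no zero coefficient. We can therefore glue along $\Gamma_1$ so that the hyperplanes coincide. Let $N$ be the sum of the $r$ line bundles so obtained. Then $H^0(N)=\bigoplus H^0(Y,L_i)$, and a section has the same restriction to all the elliptic components. As $\chi(N)=r(m-l)$, we have $h^0(\wh N)=rl$.

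Set $\Lambda_j:=\bigoplus_iH^0(Y,L_i^{-1}(\Gamma_j))$. As the line bundles here have degree one, $\Lambda_j$ has dimension $r$, and evaluation at a general point is an isomorphism. For $j\ge2$ we have $\Lambda_j=H^0(\wh N|_{X_j})$. A section of $\wh N$ vanishing on $X_2,\ldots,X_l$ restricts on $X_1$ to an element of $\Lambda_1$. It is determined by this element, since $H^0(K_{\PP^1}(1-m))=0$. Counting dimensions, we obtain an exact sequence
\[ 0\ \to\ \Lambda_1\ \to\ H^0(\wh N)\ \to\ \bigoplus_{j\ge2}\Lambda_j\ \to\ 0 . \]

The torsion sheaf $(\bigoplus L_i)/A$, placed on $X_1$, is supported away from the nodes. Let $N'$ be the kernel of the map from $N$ onto it. Then $H^0(N')=U$, and $H^0(\wh{N'})=H^0(\wh N)$ by Riemann--Roch. Let $F\supseteq N'$ be obtained by allowing simple poles in general directions at $rl-h<r$ general points of $X_1$. These impose independent conditions on $\Lambda_1$. Hence $h^1(F)=h$ and $H^0(F)=U$, and we have an exact sequence
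\[ 0\ \to\ \Lambda_1'\ \to\ H^0(\wh F)\ \to\ \bigoplus_{j\ge2}\Lambda_j\ \to\ 0 \]
with $\Lambda_1'\subseteq\Lambda_1$ of dimension $h-r(l-1)\ge1$.

\emph{The secant.} Put $e_1:=e-k(l-1)$ and $f_1:=f-r(l-1)=\dim\Lambda_1'+c$. Then $re_1-kf_1=\rho\ge0$. Choose general points $p_1,\ldots,p_e$, with $e_1$ of them on $X_1$ and $k$ on each of $X_2,\ldots,X_l$, and choose general vectors $v_i\in F|_{p_i}$. Let $W\supset F$ be obtained by allowing a simple pole at each $p_i$ in the direction $v_i$. After choosing local parameters, the transpose of the coboundary map $\C^e=H^0(W/F)\to H^1(F)$ is
\[ H^0(\wh F)\ \to\ \C^e,\qquad\eta\ \mapsto\ (\langle\eta(p_i),v_i\rangle)_i . \]
Extend this to $\Lambda:=H^0(\wh F)\oplus\C^c$ by a general linear map from $\C^c$ to the $e_1$ coordinates belonging to $X_1$.

We claim that the resulting map (\ref{transverse}) is injective. At each $p_i$, evaluation of $U$ in $F$ is evaluation of $H^0(A)$ in $A$. For $j\ge2$, the coordinates belonging to $X_j$ are $k$ general linear forms on $\Lambda_j$. By Lemma \ref{interpolate} with $(f',e')=(r,k)$, an element of the kernel has zero image in $U\otimes\Lambda_j$. So it lies in $U\otimes(\Lambda_1'\oplus\C^c)$. The coordinates belonging to $X_1$ restrict to general linear forms on $\Lambda_1'\oplus\C^c$. Lemma \ref{interpolate} with $(f',e')=(f_1,e_1)$ now proves the claim.

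In particular $\Lambda\to\C^e$ is injective, whence $H^1(W)=0$. The image of $H^0(W)$ in $\C^e$ is $H^0(\wh F)^\perp$, which contains $\Lambda^\perp$ with codimension $c$. The preimage $V$ of $\Lambda^\perp$ therefore has dimension $k+e-f=n+1$ and codimension $c$, and $F$ is a transverse secant.
\end{proof}

\section{Secant loci and special line bundles}\label{special}

In \cite[\S 6]{Hit}, the complete secant loci with $f=1$ are parametrised using invertible subsheaves of $\wh W$. We now use the same idea for arbitrary $f$. Set
\[ P\ :=\ \{F\in\Quot^e(W):\wh F\hbox{ has an invertible subsheaf $A$ with }h^0(A)\ge f\}. \]
Any $F\in P$ has $h^1(F)\ge f$, so $P\subseteq\QV$ for every $V$.

Let $B^f_{1,\delta}\subseteq\Pic^\delta(C)$ be the locus where $h^0\ge f$, and let $d_{f-1}$ be the least $\delta$ for which it is nonempty. For $d_{f-1}\le\delta\le g+f-1$, we put
\[ w_\delta:=\dim B^f_{1,\delta},\qquad\nu_\delta:=h^0(W)+1-r(e-\delta),\qquad\rho_\delta:=e+w_\delta-\nu_\delta . \]
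We call such a $\delta$ \textsl{admissible} if $\nu_\delta\le g$ and $\rho_\delta\ge0$.

\begin{proposition}\label{P}
Let $(W,V)$ be general.
\begin{enumerate}
\item[(a)] The locus $P$ is nonempty if and only if some $\delta$ is admissible. In this case $\dim P=\max\{\rho_\delta:\delta\hbox{ admissible}\}$.
\item[(b)] If $f\ge2$, then $\QV\setminus P$ has dimension at most $re-2k$, and is empty if $re<2k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For a component $Y$ of $B^f_{1,\delta}$, let $P_Y$ be the locus where $\wh F$ contains a member of $Y$. Subtracting points from $A$, we see that $P$ is the union of the $P_Y$ with $\delta\le g+f-1$. For such $\delta$, a general member of $Y$ has $h^0=f$ by \cite[Lemma IV.3.5]{ACGH}. Apply Lemma \ref{linesub} with $(p,q)=(k+c,f)$, and pull back by $\Phi$. We find that for general $W$, the locus $P_Y$ is empty or of dimension
\[ re-(k+c-f+1+r\delta-\dim Y)\ =\ e+\dim Y-\nu_\delta . \]

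Suppose $P_Y$ is nonempty. Then $\rho_\delta\ge0$. Moreover, if $A\subset\wh F$, then $A(-D)\subset\wh W$ for some effective $D$ of degree $e$. By Lemma \ref{pairs}, the bundles $\wh W$ with an invertible subsheaf of degree $\delta-e$ form a locus of dimension at most $r^2(g-1)+g-\nu_\delta$. As $W$ is general, $\nu_\delta\le g$.

Conversely, suppose that $\delta$ is admissible and $\dim Y=w_\delta$. As $C$ generates its Jacobian, the variety
\[ Z\ :=\ \{A^{-1}(D):A\in Y,\ D\hbox{ effective of degree }e\} \]
has dimension $\min\{g,e+w_\delta\}\ge\nu_\delta$. We claim that $H^0(\wh W\otimes L)\ne0$ for some $L\in Z$. This is the usual Chern class argument. If the claim fails, then the spaces $H^1(\wh W\otimes L)$ form a vector bundle of rank $\nu_\delta-1$ over $Z$. Filtering $\wh W$ by line bundles and using \cite[\S VII.4]{ACGH}, we see that for a normalised Poincar\'e bundle its total Chern class is numerically $\exp(r\theta)$. As the theta class is ample, the term of degree $\nu_\delta$ is nonzero on $Z$, a contradiction.

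Thus we have an injection $A\to\wh W(D)$ for some $A$ and $D$. The sheaf $\wh W+A$ contains $\wh W$ with colength at most $e$. Enlarging it to colength $e$ gives a bundle $\wh F$ with $F\in P_Y$.

(b) We show that the relevant part of $\cQ$ has codimension at least $2k$ in $\cU$. Let $F\in\QV\setminus P$, and let $j=h^1(F)$. If $H^0(\wh F)$ generates a subsheaf of rank $s$, then the Petri map has rank at least $s\,h^0(F)\ge sk$. For $j\ge f$ we have $s\ge2$, since $F\notin P$. For $j<f$, condition (\ref{schubert}) gives total codimension at least $k(f-j)+sk$. This is at least $2k$, as $s\ge1$ unless $j=0$.
\end{proof}

\begin{theorem}\label{exact}
Let $C$ be any curve of genus $g\ge1$, and let $(W,V)$ be general.
\begin{enumerate}
\item[(a)] Let $f=2$, and let $\gamma=d_1$ be the gonality of $C$. If $\gamma$ is admissible and $k\ge c+r\gamma-w_\gamma$, then $Q^{e-2}_e(V)$ is nonempty of dimension $\rho_\gamma>\rho$. In all other cases it is empty or of dimension $\rho$.
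\item[(b)] Let $f\ge2$, and put $\kappa:=c+(r-1)(g+f-1)$. Suppose either that $re<2k$, or that $r\ge3$ and $k\ge3\kappa$. Then $\QV$ is nonempty if and only if some $\delta$ is admissible, and in this case
\[ \dim\QV\ =\ \max\{\rho_\delta:\delta\hbox{ admissible}\}. \]
If $r\ge3$ and $k\ge3\kappa$, nonemptiness is equivalent to
\[ r(e-d_{f-1})\ \ge\ h^0(W)+1-g . \]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Here $\rho=re-2k$, so by Proposition \ref{P} (b) any excess comes from $P$. By \cite{FHL}, we have $w_{\delta+1}\le w_\delta+2$ for $\delta\ge\gamma$. As $r\ge2$, it follows that $\rho_\delta$ is nonincreasing in $\delta$, while $\nu_\delta$ is increasing. So $P$ is nonempty exactly when $\gamma$ is admissible, and then has dimension $\rho_\gamma$. Finally, $\rho_\gamma-\rho=k-c-r\gamma+w_\gamma+1$.

(b) If $re<2k$, then $\QV=P$. Suppose that $re\ge2k$, with $r\ge3$ and $k\ge3\kappa$. Then $(r-1)e\ge4k/3\ge k+\kappa$. For $\delta=g+f-1$ we obtain
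\[ \nu_\delta=g+k+\kappa-(r-1)e\le g\qquad\hbox{and}\qquad\rho_\delta=re-k-\kappa\ge re-2k\ge0 . \]
Thus $P$ is nonempty, and $\dim\QV=\dim P$ by Proposition \ref{P}.

The last inequality in the statement says that $\nu_\delta\le g$ for $\delta=d_{f-1}$, so it is necessary. If it holds, then $(r-1)e\ge k-(g+f-1)\ge(r-1)g$. Hence $e\ge g$, and $d_{f-1}$ is admissible.
\end{proof}

\section{Secant loci of general scrolls for arbitrary $f$}\label{general}

In this last section we determine when the bound of Corollary \ref{bound} is the expected dimension, and combine this with the preceding existence results.

\subsection{Expected dimension and nonemptiness}

\begin{lemma}\label{numerical}
We have $\beta^*\le kf$. Equality holds if and only if $\min\{k,f\}=1$ or all of {\rm(\ref{I1})--(\ref{I4})} hold.
\end{lemma}

\begin{proof}
The term $j=\max\{0,h\}$ shows that $\beta^*\le kf$. Write $p_j:=k+j-h$. Equality means that for $\max\{1,h\}\le j\le f$, each of the numbers (i)--(iv) of Definition \ref{beta} is at least $kj$ at $(p,q)=(p_j,j)$. Note that $p_j\ge k$, so this always holds for (i). All the numbers are at least $\max\{p,q\}$, which settles the case $\min\{k,f\}=1$. Assume now that $k,f\ge2$.

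Suppose that $\beta^*=kf$. Then (ii) at $j=f$ gives (\ref{I1}). Inequality (\ref{I2}) is trivial for $h<r$, and otherwise is given by (iii) at $j=h$. If $k\ge2r$, then (iv) with $s=1$ and $j=f$ gives (\ref{I3}), which implies (\ref{I4}). If $k<2r$, then (\ref{I3}) is trivial. Should (\ref{I4}) fail in this case, we would have $k+h\ge2r+2$. Then (iv) with $j=h$ and $a=k-1$ and $s=2r-k+1<h$ would be less than $kh$.

Conversely, assume the four inequalities. After subtracting $kj$, the numbers (ii) and (iii) are affine functions of $j$ of slope $r-k$, and (iv) is one of slope $2r-k$.

If $k<r$, then (ii) is at least $(r-1)j\ge kj$. If $k\ge r$, it suffices to check (ii) at $j=f$, which is (\ref{I1}).

If $k\ge h$, then $p_j\ge j$, and (iii) is at least (ii). If $k<h$, then $k\le r$ by (\ref{I4}). So it suffices to check (iii) at $j=h$, which is (\ref{I2}).

Lastly, fix $(a,s)$ in (iv). If $k\ge2r$, it suffices to check $j=f$, where the condition is $(f-s)(k-2r+s)\le sc$. This follows from (\ref{I3}), because $k-2r+s\le s(k-2r+1)$. If $k<2r$, it suffices to check the least $j$ for which $(a,s)$ is allowed. There we have $s=j$ or $a=p_j$ or $j=h$. In the last case, $(p_j-a)+(j-s)\le1$ by (\ref{I4}). So in all three cases $(p_j-a)(j-s)=0$, and (iv) equals (i).
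\end{proof}

\begin{theorem}\label{main}
Let $C$ be any curve of genus $g\ge1$, and let $(W,V)$ be general of rank $r\ge2$.
\begin{enumerate}
\item[(a)] Suppose that $\min\{k,f\}=1$ or that {\rm(\ref{I1})--(\ref{I4})} hold. Then $\QV$ and $\HV$ are empty if $\rho<0$, and are empty or of pure dimension $\rho$ otherwise.
\item[(b)] If $(f,c)=(1,0)$, these loci are nonempty if and only if $\rho\ge\max\{0,e-g\}$. In all other cases of {\rm(a)}, provided that $g\ge3$ or $c\ge f$, they are nonempty if and only if $\rho\ge0$.
\item[(c)] Suppose that $k,f\ge2$, that one of {\rm(\ref{I1})--(\ref{I4})} fails, and that {\rm(\ref{large})} holds. If $C$ is hyperelliptic, then both loci are nonempty of dimension $re-\beta^*>\rho$. If {\rm(\ref{I1})} or {\rm(\ref{I2})} fails, then on every curve they are nonempty of dimension greater than $\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) and the hyperelliptic case of (c) follow from Corollary \ref{bound} and Lemma \ref{numerical}. Inequalities (\ref{I1}) and (\ref{I2}) arose from (ii) and (iii), which bound $b(p,q)$ from above on every curve. So if one of them fails, then $b^*<kf$, and Proposition \ref{transfer} gives the rest of (c).

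(b) If $(f,c)=(1,0)$, then $\QV=P$. Here $w_\delta=\delta$ for $0\le\delta\le g$, so that $\nu_\delta=e-\rho+r\delta$ and $\rho_\delta=\rho-(r-1)\delta$. Thus some $\delta$ is admissible if and only if $\delta=0$ is, and Proposition \ref{P} (a) gives the stated criterion.

In the other cases, suppose $\rho\ge0$. If $h\le0$ or $k<r$, then Theorem \ref{exist} applies. Otherwise $k,f\ge2$ and $g\ge3$, and $k+h\le2r+1$ by (\ref{I4}). If $k=r$, then $h\le r+1\le rg$. If $k>r$, then $h\le r$ and $k\le2r$, so $(\lceil k/r\rceil+1)\lceil h/r\rceil=3\le g$. Again Theorem \ref{exist} applies.
\end{proof}

\begin{example}\label{genustwo}
The hypothesis $g\ge3$ in (b) cannot be weakened to $g\ge2$. Take $g=r=f=2$ and $n=e=3$ and $c=0$; that is, consider triple points of a general sextic scroll of genus two in $\PP^3$. Then $k=3$ and $\rho=0$, and (\ref{I1})--(\ref{I4}) hold. As $\nu_\delta=2\delta-1>g$ for $\delta\ge2$, the locus $P$ is empty. For $F\in Q^1_3(V)$, the bundle $\wh F$ would therefore contain $\cO_C^{\oplus2}$. Having degree one, it would be of the form $\cO_C\oplus\cO_C(x)$. This gives a nonzero map $\wh W\to\cO_C$, which is impossible because $W\otimes K_C^{-1}$ is a general bundle with $\chi=0$. Thus $Q^1_3(V)$ is empty.
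\end{example}

\subsection{Scheme structure for $f=1$}

We finish by returning to the case treated in \cite{Hit}.

\begin{proposition}
On any curve of genus $g\ge1$, for general $(W,V)$ the determinantal scheme $Q^{e-1}_e(V)$ is normal and Cohen--Macaulay, and is smooth away from $Q^{e-2}_e(V)$. In particular, if $\rho=0$ it consists of reduced points.
\end{proposition}

\begin{proof}
Consider a point of $\cQ$ where $V\to H^0(W/F)$ has corank exactly one. Then $h^1(F)\le1$. If $h^1(F)=0$, then $\cQ$ is locally a bundle of Schubert varieties as in (\ref{schubert}), and is smooth at this point. If $h^1(F)=1$, the Petri map of $F$ is injective. As $\Phi$ is smooth, the $k+c$ local equations of the degeneracy locus of $H^0(W)\to H^0(W/F)$ have independent differentials on $\cU$. Since $V$ and $H^0(W)$ have the same image at our point, these equations may be chosen to include the $k$ equations of $\cQ$. So $\cQ$ is again smooth. Generic smoothness over $\cT$ gives the smoothness assertion.

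By Theorem \ref{main}, the scheme $Q^{e-1}_e(V)$ is empty or of the expected codimension $k$, so it is Cohen--Macaulay. From Definition \ref{beta} we have $\beta(p,1)\ge p$, and $\beta(p,2)\ge p+2$ for $p\ge2$. Corollary \ref{bound}, with $(k+1,2)$ in place of $(k,f)$, then shows that $Q^{e-2}_e(V)$ is empty or of codimension at least $k+3$ in $\Quot^e(W)$. Normality follows from Serre's criterion.
\end{proof}

\end{document}
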